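# Scaling limits of random series–parallel graphs via a tagged edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random series–parallel graph of Hambly and Jordan is built by repeatedly replacing every edge by two edges, placed in series with probability $p$ and in parallel otherwise. We prove that, for every $p>1/2$, the distance and the effective resistance between the poles, divided by suitable pure exponentials, converge almost surely to positive nonconstant random variables. By duality, this settles the asymptotics of the resistance for all $p\neq1/2$. For $p>1/2$, we deduce that the whole graph, with either metric, converges almost surely to a random compact space, and we express the Hausdorff dimension of this space in terms of the growth rate. The same method shows that the length of the longest increasing subsequence of a random recursive separable permutation of size $n$ is almost surely asymptotic to a random multiple of a power of $n$.

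## 1. Introduction

This paper is about the large-scale geometry of a random hierarchical lattice introduced by Hambly and Jordan [12]. Fix $p\in(0,1)$. The graph $G_0$ has a single edge, whose endpoints are called the *poles*. To obtain $G_{n+1}$ from $G_n$, each edge is replaced, independently of the others, by two edges in series with probability $p$, or by two parallel edges with probability $1-p$.

Give every edge length and resistance $1$. We write $D_n$ for the distance between the poles of $G_n$, $R_n$ for the effective resistance between them, and $L_n$ for the length of the longest self-avoiding path joining them. These quantities add up in series. In parallel, they combine through the functions
$$f_D(x,y)=\min(x,y),\qquad f_R(x,y)=\frac{xy}{x+y},\qquad f_L(x,y)=\max(x,y).$$

Hambly and Jordan found a phase transition at $p=1/2$ for both $D_n$ and $R_n$. Above this value the growth is exponential. Their work left open whether the variables then have a nondegenerate limit under an exponential normalization. Our first theorem shows that they do.

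**Theorem 1.1.** *Let $p>1/2$.*

(i) *There are constants $\lambda_D=\lambda_D(p)$ and $\lambda_R=\lambda_R(p)$, with $2p<\lambda_R<\lambda_D<1+p$, such that*
$$\lambda_D^{-n}D_n\longrightarrow Z^D,\qquad \lambda_R^{-n}R_n\longrightarrow Z^R$$
*almost surely and in $L^q$ for every $q<\infty$. Each limit is almost surely positive, and its law has support $[0,\infty)$.*

(ii) *For $F\in\{D,R\}$, the pair $(\lambda,Z)=(\lambda_F,Z^F)$ satisfies*
$$\lambda Z\overset{(d)}{=}\begin{cases}Z'+Z''&\text{with probability }p,\\ f_F(Z',Z'')&\text{with probability }1-p,\end{cases}$$
*where $Z',Z''$ are independent copies of $Z$. Up to the scale of $Z$, this is the only solution in which $Z$ is nonnegative, is not almost surely zero, and has finite moments of all orders.*

Exchanging series and parallel replacements turns the sequence $(R_n)$ into $(1/R_n)$. Hence, for $p<1/2$, the sequence $\lambda_R(1-p)^nR_n$ also has a positive and finite limit almost surely.

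The limit of $n^{-1}\log\mathbb E[D_n]$ exists by subadditivity. The point of Theorem 1.1 is that there is neither a subexponential correction nor an oscillation. For linear branching recursions, such a statement usually comes from a martingale. Here $\lambda$ is the eigenvalue of a nonlinear problem, and the optimal path or current changes with $n$.

We first construct a stationary environment $(W_u)$ on the genealogical tree of the edges. In this environment, the total length or energy $W$ is shared among the edges of each generation, as mass is in a conservative fragmentation. Following an edge tagged according to its share leads to a linear operator, for which we find a positive invariant function $\rho$. The key observation is that
$$\mathbb E\big[\rho(W)\,\lambda^{-n}D_n\big]$$
is monotone in $n$. Its increments measure how much the stationary environment and the graph $G_n$ disagree about the better of two parallel routes. These increments are summable, which both identifies the limit and gives almost sure convergence.

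We next consider the whole graph. Let $V_n$ be the vertex set of $G_n$, and let $d_n^D$ and $d_n^R$ be the graph distance and the effective resistance metric on $V_n$.

**Theorem 1.2.** *Let $p>1/2$ and $F\in\{D,R\}$. Almost surely, the spaces $(V_n,\lambda_F^{-n}d_n^F)$ converge in the Gromov–Hausdorff sense to a compact metric space $\mathbf G^F$, whose Hausdorff dimension is*
$$\dim \mathbf G^F=\frac{\log2}{\log\lambda_F}.$$

Distances between fixed vertices converge by Theorem 1.1. The additional ingredient is a maximal inequality, which controls all small pieces of the graph simultaneously.

Our method also applies to the graph grown one edge at a time, studied by Mahmoud [16] and by Kuba and Panholzer [14]. Let $\widetilde G_1$ be a single edge, and obtain $\widetilde G_{n+1}$ by applying the random replacement to one uniformly chosen edge of $\widetilde G_n$. Write $\widetilde L_n$ and $\widetilde D_n$ for the lengths of the longest and shortest self-avoiding paths between the poles of $\widetilde G_n$.

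This process encodes the random recursive separable permutations of Féray and Rivera-Lopez [11]. There, a uniformly chosen entry is replaced at each step by two adjacent entries with consecutive values, in increasing order with probability $p$. The length of a longest increasing subsequence adds under direct sums and is the maximum under skew sums. It therefore equals $\widetilde L_n$ for the permutation of size $n$.

**Theorem 1.3.** (i) *For every $p\in(0,1)$, there is an exponent $\alpha\in(p,1)$ such that $n^{-\alpha}\widetilde L_n$ converges almost surely to a positive, finite and nonconstant random variable.*

(ii) *For every $p>1/2$, the same holds for $n^{-\beta}\widetilde D_n$, with an exponent $\beta\in(2p-1,p)$.*

The analogue of (i) for permutations sampled from a Brownian separable permuton is due to Adhikari, Borga, Budzinski, Da Silva and Sénizergues [2], after power-law bounds in [7]. The recursive model is proposed in [2] as a further problem. Our proof does not use their results.

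Much of the recent work on $G_n$ concerns the critical point. For $p=1/2$, Auffinger and Cable [5] obtained the limit law of $n^{-1/2}\log D_n$. The limit law of $n^{-1/3}\log R_n$ was conjectured in [1] and established by Chen, Duquesne and Shi [9] and by Morfe [18]. Chen, Derrida, Duquesne and Shi [8] found the behavior of $\lim n^{-1}\log \mathbb E[D_n]$ as $p\downarrow1/2$. To our knowledge, earlier results for $p>1/2$ describe the growth only on the logarithmic scale.

The closest limit theorems we know of are those of Khristoforov, Kleptsyn and Triestino [13]. They construct random metrics on deterministic hierarchical graphs whose edge lengths receive a random factor, with a density, at each generation. In our model the graph is random and there is no such smoothing factor.

Several of our tools are classical. Stationary solutions on trees are taken from Aldous and Bandyopadhyay [3], and tagged fragments from fragmentation theory [6]. Pairing a solution with an adjoint eigenfunction is standard for linear growth equations [17]. The identification of the limit follows the pattern of LaSalle's invariance principle.

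Section 2 states a general convergence theorem for random substitutions of networks and constructs the stationary environment. Section 3 studies the tagged edge. Section 4 proves the general theorem and Theorem 1.1. Theorems 1.2 and 1.3 are proved in Sections 5 and 6, and Section 7 contains two remarks.

## 2. Random hierarchical networks

### 2.1. Networks and their functionals

A *network* $H$ is a finite connected multigraph without loops, with an ordered pair of distinct vertices called its poles. Its edges are oriented and numbered $1,\dots,N$. For $x\in[0,\infty)^N$, set
$$D_H(x)=\min_\gamma\sum_{i\in\gamma}x_i,\qquad R_H(x)=\min_j\sum_{i=1}^N j_i^2x_i,\qquad L_H(x)=\max_\gamma\sum_{i\in\gamma}x_i.$$
Here $\gamma$ runs over the self-avoiding paths between the poles, ignoring orientations, and $j$ runs over the unit flows between the poles with all $|j_i|\le1$. For positive $x$, Thomson's principle identifies $R_H(x)$ with the effective resistance ([15], Chapter 2).

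Throughout, $F$ is one of $D,R,L$, and $f=f_F$. The function $F_H(x)$ is the minimum or maximum of $\langle a,x\rangle$ over a compact set of nonzero vectors $a\in[0,1]^N$. It is therefore continuous, nondecreasing, homogeneous of degree one, positive on $(0,\infty)^N$, and at most $\sum_i x_i$.

We call $F\in\{D,R\}$ the *concave case* and set $\varepsilon=1$. We call $F=L$ the *convex case* and set $\varepsilon=-1$. In the concave case, $F_H(x)=0$ if and only if the edges of zero weight connect the poles.

For $x\in(0,\infty)^N$, let $\nabla F_H(x)=(\partial_iF_H(x))_{i\le N}$ be an optimal vector $a$, chosen measurably. Then, for all $y\in[0,\infty)^N$,
$$F_H(x)=\langle\nabla F_H(x),x\rangle,\qquad \varepsilon\big(\langle\nabla F_H(x),y\rangle-F_H(y)\big)\ge0. \tag{1}$$
Applying this to $(x,y)$ and to $(y,x)$, for positive $x$ and $y$, gives $\varepsilon\langle\nabla F_H(x)-\nabla F_H(y),x-y\rangle\le0$. In particular,
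$$\varepsilon\,\partial_iF_H(x)\ \text{ is nonincreasing in }x_i. \tag{2}$$

We will often use the *substitution rule*: replacing an edge by a weighted network has the same effect on $F$ as giving that edge a weight equal to the $F$-value of the network.

### 2.2. Random substitutions

Let $H$ now be a random network with $N$ edges. Let $B$ be the number of edges whose removal separates the poles, and $C$ the number of edges joining the poles directly. Let $\varphi(s)$ be the probability that the poles remain connected when each edge is kept independently with probability $s$. We consider the following assumptions.

- **(A1)** $\mathbb E[N]\le2$, and $N$ has finite moments of all orders.
- **(A2)** Both the series pair and the parallel pair of edges have positive probability.
- **(A3)** $\mathbb E[B]>1$, $\mathbb E[C]<1$, and $\varphi(s)<s$ for $0<s<1$.

Let $(H_u)$ be independent copies of $H$, indexed by the finite words $u$ of positive integers. Write $N_u$ for the number of edges of $H_u$. Starting from one edge labeled $\varnothing$, we build $G_{n+1}$ by replacing each edge $u$ of $G_n$ by $H_u$, whose edges receive the labels $u1,\dots,uN_u$. Set
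$$X_n=F_{G_n}(1,\dots,1).$$

We will study the equation
$$\lambda W\overset{(d)}{=}F_H(W_1,\dots,W_N), \tag{3}$$
where $W,W_1,W_2,\dots$ have a common law $\mu$, and $H,W_1,W_2,\dots$ are independent. An *eigenpair* is a solution $(\lambda,\mu)$ in which $\mu$ is a law on $[0,\infty)$ with mean $1$ and finite moments of all orders.

**Theorem 2.1.** *Assume* (A1) *and* (A2), *and in the concave case also* (A3). *There is exactly one eigenpair $(\lambda,\mu)$. It satisfies $1<\lambda<2$, $\mu(\{0\})=0$ and $\operatorname{supp}\mu=[0,\infty)$. Moreover,*
$$\lambda^{-n}X_n\longrightarrow cW$$
*almost surely and in every $L^q$, $q<\infty$, where $c\in(0,\infty)$ is a constant and $W$ has law $\mu$.*

These assumptions are in force until the end of Section 4.3.

### 2.3. Moment bounds

For a law $\nu$ on $[0,\infty)$, let $T\nu$ be the law of $F_H(\xi_1,\dots,\xi_N)$, where the $\xi_i$ are i.i.d. with law $\nu$ and independent of $H$. When the mean $m(\nu)$ is positive and finite, set
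$$v_q(\nu)=m(\nu)^{-q}\int x^q\,\nu(dx).$$

**Lemma 2.2.** *There is a constant $\lambda_0>1$ such that $m(T\nu)\ge\lambda_0\,m(\nu)$ for all such $\nu$. For every integer $q\geq 2$ with $\lambda_0^q>2$, there is a constant $K_q\ge1$ such that, for every $K\ge K_q$,*
$$v_q(\nu)\le K\quad\Longrightarrow\quad v_q(T\nu)\le K.$$

*Proof.* In the concave case, $F_H(x)$ is at least the total weight of the $B$ edges separating the poles, so we take $\lambda_0=\mathbb E[B]$. In the convex case, Jensen's inequality allows $\lambda_0=\mathbb E[L_H(1,\dots,1)]$, which exceeds $1$ by (A2).

For the second assertion, we may suppose $m(\nu)=1$. Write $v=v_q(\nu)\ge1$. Hölder's inequality gives $\mathbb E[\xi_1^k]\le v^{(k-1)/(q-1)}$ for $1\le k\le q$. In the expansion of $(\xi_1+\dots+\xi_N)^q$, a monomial with at least two distinct indices thus has mean at most $v^{(q-2)/(q-1)}$. Therefore
$$v_q(T\nu)\le\lambda_0^{-q}\Big(2v+\mathbb E[N^q]\,v^{(q-2)/(q-1)}\Big).$$
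The right side is increasing in $v$, and is at most $v$ when $v$ is large. ∎

Since $X_n$ has law $T^n\delta_1$, we obtain, for every $q\ge1$, a constant $C_q$ such that
$$\|X_n\|_q\le C_q\,\mathbb E[X_n]\qquad\text{for all }n. \tag{4}$$

### 2.4. A stationary environment

**Proposition 2.3.** *An eigenpair exists. Every eigenpair satisfies $1<\lambda<2$, $\mu(\{0\})=0$ and $\operatorname{supp}\mu=[0,\infty)$.*

*Proof.* Consider the laws of mean $1$ satisfying $v_q\le K_q$ for all $q$ as in Lemma 2.2. They form a nonempty convex set, compact for the weak topology. The map sending $\nu$ to $T\nu$, rescaled to have mean $1$, preserves this set. It is continuous, because each $F_H$ is continuous and the moment bounds give uniform integrability. The Schauder–Tychonoff theorem provides a fixed point $\mu$, and we take $\lambda=m(T\mu)$.

Now let $(\lambda,\mu)$ be any eigenpair. Lemma 2.2 gives $\lambda>1$. Let $s=\mu(\{0\})<1$. In the concave case $s=\varphi(s)$, so $s=0$. In the convex case $s=\mathbb E[s^{N'}]$, where $N'\ge1$ counts the edges lying on a self-avoiding path between the poles. Since $\mathbb P(N'\ge2)>0$, again $s=0$. As $f(x,y)<x+y$ for positive $x$ and $y$, taking means in (3) gives $\lambda<\mathbb E[N]\le2$.

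Let $S$ be the support of $\mu$. By (A2), if $x,y\in S$, then $(x+y)/\lambda$ and $f(x,y)/\lambda$ belong to $S$. Since $f(x,x)\le x$, we have $\min S\le\lambda^{-1}\min S$, so $0\in S$. Fix a positive $x\in S$. By induction on $j$, the set $S$ contains $k\lambda^{-j}x$ for $0\le k\le2^j$. These points are dense in $[0,\infty)$ because $1<\lambda<2$. ∎

From now on, $(\lambda,\mu)$ is an arbitrary eigenpair. Enlarging the probability space, we can construct positive variables $(W_u)$ such that
$$W_u=\lambda^{-1}F_{H_u}(W_{u1},\dots,W_{uN_u}), \tag{5}$$
and such that, for each $n$, the variables $(W_u)_{|u|=n}$ are i.i.d. with law $\mu$ and independent of $(H_v)_{|v|<n}$. Indeed, we can place i.i.d. variables at generation $n$ and define their ancestors by (5). The resulting laws are consistent by (3), so Kolmogorov's extension theorem applies. The families attached to the subtrees of $1,2,\dots$ are independent copies of the whole family, and are independent of $H_\varnothing$.

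Write $W=W_\varnothing$, $H=H_\varnothing$ and $Y_n=\lambda^{-n}X_n$. Let $Y_n(u)$ be the analogue of $Y_n$ in the subtree of $u$. With the notation $\mathbf W=(W_i)_{i\le N}$ and $\mathbf Y_n=(Y_n(i))_{i\le N}$, the substitution rule gives
$$W=\lambda^{-1}F_H(\mathbf W),\qquad Y_{n+1}=\lambda^{-1}F_H(\mathbf Y_n). \tag{6}$$

It also gives $W=\lambda^{-n}F_{G_n}((W_u))$, where $u$ runs over the edges of $G_n$. Jensen's inequality, conditionally on $G_n$, then shows that
$$\mathbb E[Y_n]\ge1\ \text{ in the concave case},\qquad \mathbb E[Y_n]\le1\ \text{ in the convex case}. \tag{7}$$

## 3. The tagged edge

### 3.1. The transfer operator

Let $\mathbf W^{i,w}$ be the vector $\mathbf W$ with its $i$th coordinate replaced by $w$. For a nonnegative measurable function $h$ on $(0,\infty)$, define
$$\mathcal Kh(w)=\frac1\lambda\,\mathbb E\bigg[\sum_{i=1}^N\partial_iF_H(\mathbf W^{i,w})\;h\big(\lambda^{-1}F_H(\mathbf W^{i,w})\big)\bigg],\qquad w>0.$$

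Let $V\ge0$ be any measurable function of the family $(H_u,W_u)$. Let $V_i$ be the same function of the subtree of $i$, and set $\mathbf V=(V_i)_{i\le N}$. Conditioning the $i$th term on $(W_i,V_i)$, we find
$$\frac1\lambda\,\mathbb E\big[h(W)\,\langle\nabla F_H(\mathbf W),\mathbf V\rangle\big]=\mathbb E\big[\mathcal Kh(W)\,V\big]. \tag{8}$$

Set $\rho_n=\mathcal K^n1$, which is bounded by $2^n$. Taking $V=W$ in (8) and using (1) gives
$$\mathbb E[W\rho_n(W)]=1. \tag{9}$$
By (2) and induction, $\rho_n$ is nonincreasing in the concave case and nondecreasing in the convex case.

**Remark 3.1.** The numbers $\partial_iF_H(\mathbf W)W_i/F_H(\mathbf W)$ sum to one. Use them as probabilities to choose a child of the initial edge, and continue in the same way in its subtree. Under the probability measure biased by $W$, the variable $W_u$ at the tagged edge of generation $n$ has law $w\rho_n(w)\mu(dw)$. The next proposition provides an equilibrium for this evolution.

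### 3.2. An invariant function

**Proposition 3.2.** *There is a monotone function $\rho:(0,\infty)\to(0,\infty)$, bounded by a polynomial, such that $\mathcal K\rho=\rho$ and $\mathbb E[W\rho(W)]=1$.*

*Proof.* We first bound all the functions $\rho_n$ by one polynomial.

*Concave case.* Let $M_n=\sup\rho_n$. For $\delta>0$, monotonicity and the bounds $\partial_iF_H\le1<\lambda$ give
$$M_{n+1}\le M_n\,\mathbb E\bigg[\sum_{i=1}^N\mathbf 1_{\{F_H(\mathbf W^{i,0})<\delta\}}\bigg]+2\rho_n(\delta/\lambda).$$
The variables $W_j$ are positive, so $F_H(\mathbf W^{i,0})$ vanishes exactly when edge $i$ joins the poles. As $\delta\downarrow0$, the expectation therefore tends to $\mathbb E[C]<1$. Fix $\delta$ for which it is less than $1$. By (9) and monotonicity,
$$\rho_n(\delta/\lambda)\le \frac1{\mathbb E[W;\,W\le\delta/\lambda]},$$
which is finite by Proposition 2.3. Hence $(M_n)$ is bounded.

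*Convex case.* Let $h(w)=(1+w)^b$, where $b$ is a positive integer with $\lambda^{b+1}>2$. Then
$$\frac{\mathcal Kh(w)}{h(w)}\le\frac1\lambda\,\mathbb E\bigg[N\Big(\frac{1+(w+W_1+\dots+W_N)/\lambda}{1+w}\Big)^b\bigg].$$
By dominated convergence, the right side tends to $\mathbb E[N]\lambda^{-b-1}<1$ as $w\to\infty$. So $\mathcal Kh\le h$ on some interval $[w_0,\infty)$. On $(0,w_0]$, (9) and monotonicity give
$$\rho_n\le A:=\frac1{\mathbb E[W;\,W\ge w_0]}\in[1,\infty).$$
By induction, $\rho_n\le Ah$ for all $n$.

*Passing to the limit.* In both cases, Helly's selection theorem gives a subsequence of the averages $\bar\rho_n=n^{-1}\sum_{k<n}\rho_k$ converging pointwise to a monotone function $\rho$. We have $\mathcal K\bar\rho_n-\bar\rho_n=(\rho_n-1)/n\to0$. Dominated convergence yields $\mathcal K\rho=\rho$ and $\mathbb E[W\rho(W)]=1$.

It remains to prove positivity. Suppose $\rho(w)=0$. The contribution of the series pair to $\mathcal K\rho(w)$ must vanish, so
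$$\rho\big((w+x)/\lambda\big)=0\qquad\text{for }\mu\text{-almost every }x.$$
In the convex case, $\rho$ is nondecreasing and $x$ can be arbitrarily large, so $\rho\equiv0$. In the concave case, $\rho$ is nonincreasing and $x$ can be arbitrarily small. The infimum $w_*$ of the zero set then satisfies $w_*\le w_*/\lambda$, and again $\rho\equiv0$. Both conclusions contradict the normalization. ∎

## 4. Convergence of the rescaled functionals

### 4.1. A monotone sequence

The error made by linearizing the parallel rule is
$$\Delta(w,y;w',y')=\big|\langle\nabla f(w,w'),(y,y')\rangle-f(y,y')\big|,$$
for $w,w'>0$ and $y,y'\ge0$. It is continuous on $\{w\ne w'\}$, where it equals
$$\Delta=|y-y'|\,\mathbf 1_{\{(w-w')(y-y')<0\}}\qquad\text{if }F\in\{D,L\}, \tag{10}$$
$$\Delta=\frac{(w'y-wy')^2}{(w+w')^2(y+y')}\qquad\text{if }F=R. \tag{11}$$
The last expression is understood as $0$ when $y=y'=0$. Let $(W',Y_n')$ be an independent copy of $(W,Y_n)$.

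**Proposition 4.1.** *The sequence $c_n=\mathbb E[\rho(W)Y_n]$ converges to a limit $c\in(0,\infty)$, and $(Y_n)$ is bounded in every $L^q$, $q<\infty$. For every compact interval $I\subset(0,\infty)$,*
$$\sum_{n\ge0}\mathbb E\big[\mathbf 1_{\{W,W'\in I\}}\,\Delta(W,Y_n;W',Y_n')\big]<\infty. \tag{12}$$

*Proof.* By (6), (8) and $\mathcal K\rho=\rho$,
$$\varepsilon(c_n-c_{n+1})=\frac1\lambda\,\mathbb E\Big[\rho(W)\,\varepsilon\big(\langle\nabla F_H(\mathbf W),\mathbf Y_n\rangle-F_H(\mathbf Y_n)\big)\Big]. \tag{13}$$
The integrand is nonnegative by (1). Thus $(c_n)$ is nonincreasing in the concave case and nondecreasing in the convex case.

We claim that $c_n/\mathbb E[Y_n]$ stays between two positive constants. The upper bound follows from (4) and the Cauchy–Schwarz inequality. Since $\rho(W)>0$ almost surely, the same tools give, for a sufficiently small $\eta>0$,
$$\mathbb E[Y_n;\,\rho(W)<\eta]\le C_2\,\mathbb E[Y_n]\;\mathbb P(\rho(W)<\eta)^{1/2}\le\tfrac12\mathbb E[Y_n].$$
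Hence $c_n\ge\frac\eta2\,\mathbb E[Y_n]$, proving the claim.

In the concave case, $c_n\le c_0$, while $\mathbb E[Y_n]\ge1$ by (7). In the convex case, both inequalities are reversed. In either case, $c_n$ and $\mathbb E[Y_n]$ are bounded away from $0$ and $\infty$. This gives the limit $c$ and, by (4), the moment bounds.

Finally, sum (13) over $n$ and keep only the event that $H$ is the parallel pair. We get
$$\sum_{n\ge0}\mathbb E\big[\rho\big(f(W,W')/\lambda\big)\,\Delta(W,Y_n;W',Y_n')\big]<\infty.$$
A positive monotone function is bounded away from zero on compact subsets of $(0,\infty)$, so (12) follows. ∎

### 4.2. Identification of the limit

**Proposition 4.2.** *We have $Y_n\to cW$ in $L^q$ for every $q<\infty$.*

*Proof.* The laws of $(W,Y_n)$ are tight. Let $\pi_0$ be their limit along a subsequence $(n_k)$. By (6) and continuity, for each $j$ the law of $(W,Y_{n_k+j})$ has a limit $\pi_j$. The law $\pi_{j+1}$ is obtained by applying $\lambda^{-1}F_H$ to each of the two coordinates of independent samples from $\pi_j$.

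Let $S_j$ be the set of points $(w,y)$ in the support of $\pi_j$ with $w>0$. It has full $\pi_j$-measure. The terms of (12) tend to zero for every $I$, so the portmanteau theorem gives
$$\Delta(w,y;w',y')=0\qquad\text{if }(w,y),(w',y')\in S_j\text{ and }w\ne w'. \tag{14}$$

We show that $y/w$ is constant on $S_0$. If $F=R$, this follows from (11) and (14), since $\mu$ is not a point mass.

If $F\in\{D,L\}$, then $f(x,x)=x$, so (A2) gives
$$S_{j+1}\supset\lambda^{-1}S_j\ \cup\ \lambda^{-1}(S_j+S_j).$$
By induction, $S_j$ contains $\ell\lambda^{-j}(w,y)$ whenever $(w,y)\in S_0$ and $1\le \ell\le2^j$. By (10) and (14), any two points of $S_0$ therefore satisfy
$$(\ell w-\ell'w')(\ell y-\ell'y')\ge0\qquad\text{for all integers }\ell,\ell'\ge1.$$
If $y/w>y'/w'$, choosing $y'/y<\ell/\ell'<w'/w$ violates this inequality. So the ratio is constant in this case too.

Call the constant $a$. Then $Y_{n_k}-aW\to0$ in law, hence in probability, and hence in every $L^q$ by the moment bounds. It follows that
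$$c=\lim_kc_{n_k}=a\,\mathbb E[W\rho(W)]=a.$$
The limit does not depend on the subsequence, which proves the proposition. ∎

### 4.3. Almost sure convergence

We now use the summability in (12), and not only the fact that its terms vanish. Fix $\eta>0$ and $0<a<b$, and set
$$A_n=\{W\in[a,b],\ |Y_n-cW|>\eta\}.$$
We will show that $\sum_n\mathbb P(A_n)<\infty$.

Let $\delta=\min(\eta/(4c),a/4)$ and $I=[a/2,b+a/2]$. Consider a point $(w,y)$ with $w\in[a,b]$ and $|y-cw|>\eta$. Define an interval $J\subset I$ by
$$J=\begin{cases}[w+\delta,\,w+2\delta]&\text{if }y>cw,\\ [w-2\delta,\,w-\delta]&\text{if }y<cw.\end{cases}$$
If $w'\in J$ and $|y'-cw'|\le\eta/4$, then
$$(w-w')(y-y')<0,\qquad |y-y'|\ge\eta/4,\qquad y'\le c(a+b)+\eta.$$
For $F\in\{D,L\}$, (10) gives $\Delta\ge\eta/4$. For $F=R$, we have $|w'y-wy'|\ge\max(w,w')|y-y'|$, so (11) gives
$$\Delta\ge\frac{(y-y')^2}{4(|y-y'|+2y')}.$$
In all cases, $\Delta\ge\kappa$ for a constant $\kappa>0$ depending only on $a,b,c,\eta$.

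Since $\mu$ has full support, there is a constant $\kappa'>0$ such that every subinterval of $I$ of length $\delta$ has $\mu$-measure at least $2\kappa'$. By Proposition 4.2, $\mathbb P(|Y_n'-cW'|>\eta/4)\le\kappa'$ for large $n$. Conditioning on $(W,Y_n)$, we obtain for these $n$
$$\mathbb E\big[\mathbf 1_{\{W,W'\in I\}}\Delta(W,Y_n;W',Y_n')\big]\ge\kappa\kappa'\,\mathbb P(A_n).$$
By (12) and the Borel–Cantelli lemma, only finitely many $A_n$ occur. Letting $a,b,\eta$ range over the positive rationals, we conclude that $Y_n\to cW$ almost surely.

The eigenpair was arbitrary, and this convergence determines both $\lambda$ and $\mu$. The eigenpair is therefore unique, and Theorem 2.1 is proved. ∎

### 4.4. Proof of Theorem 1.1

For the Hambly–Jordan graph,
$$N=2,\qquad \mathbb E[B]=2p,\qquad \mathbb E[C]=2(1-p),\qquad \varphi(s)=s-(2p-1)s(1-s).$$
Theorem 2.1 thus applies to $D_n$ and $R_n$ when $p>1/2$. It also applies to $L_n$ for every $p\in(0,1)$. Only the inequalities between the constants remain to be proved.

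Taking means in (3) gives $\lambda=2p+(1-p)\mathbb E[f(W,W')]$. Since $W$ is positive and nonconstant, $\lambda_R>2p$ and $\lambda_D<1+p$.

Now take $W$ and $\rho$ associated with the distance, and let $V=Z^R$. Then $\lambda_RV=R_H(\mathbf V)$. We have $R_H(\mathbf V)\le D_H(\mathbf V)$, with strict inequality for the parallel pair. By (1) and (8),
$$\lambda_R\,\mathbb E[\rho(W)V]<\mathbb E[\rho(W)D_H(\mathbf V)]\le\mathbb E\big[\rho(W)\langle\nabla D_H(\mathbf W),\mathbf V\rangle\big]=\lambda_D\,\mathbb E[\rho(W)V].$$
Hence $\lambda_R<\lambda_D$. ∎

## 5. The limiting metric spaces

We prove Theorem 1.2. Fix $p>1/2$ and $F\in\{D,R\}$, and drop $F$ from the notation. The edges of $G_n$ are labeled by $\{1,2\}^n$. Children inherit the orientation of their parent, and in a series replacement $u1$ precedes $u2$. Set $Z_u=\lim_nY_n(u)$.

### 5.1. A maximal inequality

**Lemma 5.1.** *The variable $Y^*=\sup_nY_n$ has finite moments of all orders.*

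*Proof.* Fix an integer $q\geq 2$ with $\lambda^q>2$. Let $Y_n^*=\max_{k\le n}Y_k$ and $s_n=\|Y_n^*\|_q<\infty$. By (6),
$$Y_{n+1}^*\le\max\big(1,\lambda^{-1}(Y_n^*(1)+Y_n^*(2))\big).$$
Moments of a nonnegative variable $\xi$ are log-convex, so $\mathbb E[\xi^k]\mathbb E[\xi^{q-k}]\le\mathbb E[\xi]\mathbb E[\xi^{q-1}]$ for $1\le k\le q-1$. Expanding the $q$th power gives
$$s_{n+1}^q\le1+\lambda^{-q}\big(2s_n^q+2^qs_n^{q-1}\,\mathbb E[Y_n^*]\big).$$

By Theorem 1.1, $Y^*$ is finite almost surely. Choose $M$ so large that $\eta=\mathbb P(Y^*>M)^{1-1/q}$ satisfies $2+2^q\eta<\lambda^q$. Hölder's inequality gives $\mathbb E[Y_n^*]\le M+\eta s_n$. Since $s_n\le s_{n+1}$,
$$(\lambda^q-2-2^q\eta)\,s_n^q\le\lambda^q+2^qMs_n^{q-1}.$$
Thus $(s_n)$ is bounded, and monotone convergence finishes the proof. ∎

Set
$$r_k=\sum_{j>k}\lambda^{-j}\max_{|u|=j}Y^*(u).$$
For each $\eta>0$, Lemma 5.1 and the Borel–Cantelli lemma show that the maximum is at most $e^{\eta j}$ for all large $j$. Therefore, almost surely,
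$$r_k\le\lambda^{-k+o(k)}. \tag{15}$$

### 5.2. Gromov–Hausdorff convergence

The sets $V_k$ increase with $k$. Let $n\ge k$. By the substitution rule, the restriction of $\lambda^{-n}d_n$ to $V_k$ is the distance, or the resistance metric, of $G_k$ with edge weights $\lambda^{-k}Y_{n-k}(u)$. As $n\to\infty$, it converges to the corresponding metric with the positive weights $\lambda^{-k}Z_u$. This defines a metric $d$ on $\bigcup_kV_k$. Let $\mathbf G$ be the completion.

Every vertex of $V_j\setminus V_{j-1}$ is joined to $V_{j-1}$ by an edge $u$ of $G_j$. For all $n\ge j$, the endpoints of $u$ are at $\lambda^{-n}d_n$-distance at most $\lambda^{-j}Y^*(u)$. Consequently, $V_k$ is $r_k$-dense in $(V_n,\lambda^{-n}d_n)$ for every $n\ge k$, and also in $\mathbf G$.

Since $V_k$ is finite and $r_k\to0$, the space $\mathbf G$ is compact. Since the metrics converge on each $V_k$, the Gromov–Hausdorff convergence follows.

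### 5.3. The Hausdorff dimension

For $\xi\in\{1,2\}^{\mathbb N}$, write $\xi|_j$ for its first $j$ letters. The initial vertices of the edges $\xi|_j$ form a Cauchy sequence, whose limit we call $\Pi(\xi)$. The image under $\Pi$ of a cylinder of generation $k$ has diameter at most $2r_k$, so $\Pi$ is continuous. The words $u11\cdots$ and $u22\cdots$ are mapped to the two endpoints of $u$. The image of $\Pi$ is thus compact and dense, and so equals $\mathbf G$.

*Upper bound.* The space $\mathbf G$ is covered by $2^k$ sets of diameter at most $2r_k$. By (15), $\dim\mathbf G\le\log2/\log\lambda$.

*Lower bound.* Let $\mathbf m$ be the image under $\Pi$ of the uniform product measure. Let $\xi$ be a uniform word, independent of the graphs. Call an even integer $j$ *good* if, with $u=\xi|_j$:

- both $u$ and $u1$ are replaced by series pairs;
- $\xi|_{j+2}=u12$;
- $Z_{u11}\ge1$ and $Z_{u2}\ge1$.

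These events are independent and have the same positive probability, since they involve distinct letters of $\xi$, distinct replacements and disjoint subtrees. By the law of large numbers, the successive good integers satisfy $j_{i+1}/j_i\to1$ almost surely.

Suppose $j$ is good. The piece of the graph descending from $u$ consists of the pieces of $u11$, $u12$ and $u2$ in series. Identify all vertices of the middle piece to one point, and all vertices not interior to the piece of $u$ to another. This cannot increase distances or resistances, and it leaves the pieces of $u11$ and $u2$ in parallel. Passing to the limit, we obtain, whenever $\xi'|_j\ne u$,
$$d\big(\Pi(\xi),\Pi(\xi')\big)\ge f\big(\lambda^{-j-2}Z_{u11},\lambda^{-j-1}Z_{u2}\big)\ge\tfrac12\lambda^{-j-2}.$$
The open ball of radius $\frac12\lambda^{-j-2}$ around $\Pi(\xi)$ therefore has $\mathbf m$-measure at most $2^{-j}$. By Fubini's theorem and $j_{i+1}/j_i\to1$, almost surely,
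$$\liminf_{r\downarrow0}\frac{\log\mathbf m(B(x,r))}{\log r}\ge\frac{\log2}{\log\lambda}\qquad\text{for }\mathbf m\text{-almost every }x.$$
A space carrying a probability measure whose lower local dimension is at least $s$ almost everywhere has Hausdorff dimension at least $s$. This is the mass distribution principle ([10], Chapter 4), and it completes the proof of Theorem 1.2. ∎

## 6. Networks grown one edge at a time

We prove Theorem 1.3. Take either $F=L$, or $F=D$ and $p>1/2$.

Let every edge be replaced at rate $1$, independently of the others, by a series pair with probability $p$ and by a parallel pair otherwise. Write $G(t)$ for the network at time $t$, $N(t)$ for its number of edges, and $X(t)=F_{G(t)}(1,\dots,1)$. The jump chain is $(\widetilde G_n)$, and it is independent of the Yule process $(N(t))$. The variable $N(t)$ is geometric with mean $e^t$, and $e^{-t}N(t)$ converges almost surely to a standard exponential variable $\mathcal E$ ([4], Chapter III).

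For $0<\delta\le1/2$, the sequence $(G(n\delta))_{n\ge0}$ is a random substitution with $H=G(\delta)$. Assumptions (A1) and (A2) hold. Conditioning on the first replacement gives, with the obvious notation,
$$\mathbb E[B(t)]=e^{(2p-1)t},\qquad\mathbb E[C(t)]=e^{-(2p-1)t},\qquad\partial_t\varphi_t=-(2p-1)\varphi_t(1-\varphi_t),$$
where $\varphi_0(s)=s$. So (A3) holds when $p>1/2$.

Apply Theorem 2.1 with $\delta=2^{-k}$, for $k\ge1$. Comparing the conclusions along multiples of $1/2$, we find one exponent $\theta\in(0,\infty)$ and one positive, nonconstant, integrable variable $Z$ such that, for all these $\delta$,
$$e^{-\theta n\delta}X(n\delta)\longrightarrow Z\qquad\text{almost surely}.$$
No replacement shortens the longest or the shortest path, so $X(t)$ is nondecreasing. Hence
$$e^{-\theta\delta}Z\le\liminf_{t\to\infty}e^{-\theta t}X(t)\le\limsup_{t\to\infty}e^{-\theta t}X(t)\le e^{\theta\delta}Z.$$
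Letting $\delta\to0$ gives $e^{-\theta t}X(t)\to Z$. Evaluating $X(t)/N(t)^\theta$ at the jump times, we conclude that
$$n^{-\theta}F_{\widetilde G_n}(1,\dots,1)\longrightarrow\Lambda:=Z/\mathcal E^{\theta}\in(0,\infty)\qquad\text{almost surely}.$$

Let $\tau$ be the first jump time. Let $g$ be addition or $f$, according as the first replacement is in series or in parallel. Using primes for the two resulting subnetworks, we have
$$Z=e^{-\theta\tau}g(Z',Z''),\qquad\mathcal E=e^{-\tau}(\mathcal E'+\mathcal E''). \tag{16}$$
Taking means in the first identity gives
$$\theta=2p-1+(1-p)\,\frac{\mathbb E[f(Z',Z'')]}{\mathbb E[Z]}.$$
The ratio lies in $(1,2)$ when $f=\max$, and in $(0,1)$ when $f=\min$. This proves the stated bounds on $\alpha$ and $\beta$.

Finally, (16) gives
$$\Lambda=g\big(U^\theta\Lambda',(1-U)^\theta\Lambda''\big),\qquad U=\frac{\mathcal E'}{\mathcal E'+\mathcal E''}\in(0,1).$$
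If $\Lambda$ were constant, we would have $U^\theta+(1-U)^\theta=1$ with probability at least $p$. This is impossible because $0<\theta<1$. ∎

## 7. Further remarks

### 7.1. Random edge weights

Theorem 2.1 remains true when the edges of $G_n$ carry i.i.d. weights in a compact interval $[a,b]\subset(0,\infty)$, independent of the graphs. Unit weights were used only to obtain (4) and (7). The first bound still follows from Lemma 2.2. By monotonicity, the second becomes $\mathbb E[Y_n]\ge a$ in the concave case and $\mathbb E[Y_n]\le b$ in the convex case, which is all that Proposition 4.1 needs. The growth rate $\lambda$ and the variable $W$ are unchanged. The law of the weights thus affects the limit only through the deterministic factor $c$.

### 7.2. The growth constants

The constants $\lambda_D$, $\lambda_R$, $\alpha$ and $\beta$ are characterized by the eigenvalue problem (3), but we do not obtain closed forms for them. For $p>1/2$, Theorem 1.1 and (7) give
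$$\lambda_D=\lim_{n\to\infty}\frac{\mathbb E[D_{n+1}]}{\mathbb E[D_n]}=\inf_{n\ge1}\mathbb E[D_n]^{1/n},$$
and likewise for $\lambda_R$. In particular, $\log\lambda_D$ is the exponent whose near-critical behavior is found in [8]. Our argument gives no rate of convergence, because Proposition 4.2 relies on compactness.
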